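\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=black, citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
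\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}

\title{Modular forms in the Milnor fibers of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Denef-Loeser motivic zeta function of a hyperplane arrangement is assembled from classes of Milnor fibers. We prove that the Galois representation of every newform of weight at least two, of any level and character, occurs up to Tate twist in the class of the Milnor fiber of a graphic arrangement. The same holds for every constituent of the cohomology of a Siegel modular threefold, at any level and with any algebraic coefficients. We also show that Milnor fibers of arrangements contain the first cohomology of every abelian cover of a hyperelliptic curve. The proofs use conformal blocks of orthogonal Lie algebras at level two to extract level structures from hypergeometric local systems.
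\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the motives that can be found in Milnor fibers of hyperplane arrangements. Let $k$ be a field, and let $\cA = (f_1, \dots, f_n)$ be a list of nonzero linear forms on $\bA_k^d$ whose only common zero is the origin. As in the work of Kutler and Usatine \cite{KU}, the matroid of $\cA$ is only required to be loop-free, so a hyperplane may be repeated. The Milnor fiber of $\cA$ is the hypersurface $F_\cA$ defined by $f_1 \cdots f_n = 1$.

Kutler and Usatine express the coefficients of the motivic Igusa zeta function of $\cA$ as Laurent polynomials in the Lefschetz class $\bL$, and they express those of the Denef-Loeser zeta function through classes of Milnor fibers. At the origin, their formula begins
\[
	Z^{\hat\mu}_{\cA,0}(T) = [F_\cA, \hat\mu]\, \bL^{-2d}\, T^n + \cdots.
\]
The strong monodromy conjecture for arrangements, which concerns poles, has since been proved by Davis and Yang \cite{DY} and by Wu \cite{Wu}. Here we ask about the coefficients: how far from polynomials in $\bL$ can the classes $[F_\cA]$ be?

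We show that they contain the Galois representations of all classical modular forms of weight at least two, together with the cohomology of all Siegel modular threefolds. This happens already for graphic arrangements, which have no moduli and whose equations have coefficients $0$ and $\pm 1$.

\subsection{Statements of main results}

We fix a prime $\ell$. From now on, $k$ is a finitely generated subfield of $\C$, and a \emph{Galois representation} is a continuous finite dimensional representation of $\Gal(\overline{k}/k)$ over $\Ql$. The cohomology of a $k$-variety always means the \'etale cohomology of its base change to $\overline{k}$.

\begin{definition}
An irreducible Galois representation $V$ \emph{occurs in} the class $[X]$ of a $k$-variety $X$ if some Tate twist of $V$ has nonzero multiplicity in the virtual representation $\sum_i (-1)^i [H^i_c(X, \Ql)]$.
\end{definition}

This depends only on the class of $X$ in the Grothendieck ring of varieties, and it implies that a twist of $V$ is a subquotient of some $H^i_c(X, \Ql)$.

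Let $\Gamma$ be a connected oriented graph on $\{0, \dots, d\}$, with parallel edges allowed and with no loops. Setting $x_0 = 0$ and attaching the form $x_j - x_i$ to each edge from $i$ to $j$ gives an arrangement over $\Q$. We call its Milnor fiber
\[
	F_\Gamma = \Big\{ x \in \bA^d_\Q \;\Big|\; \prod_{i \to j} (x_j - x_i) = 1 \Big\}
\]
a \emph{graphic Milnor fiber}.

\begin{theorem}
\label{newforms}
Let $f$ be a newform of weight at least $2$, of any level and character. Then the $\ell$-adic representation of $\Gal(\overline{\Q}/\Q)$ attached to $f$ occurs in the class of a graphic Milnor fiber.
\end{theorem}

The modularity theorem \cite{BCDT} then gives the following.

\begin{corollary}
If $E$ is an elliptic curve over $\Q$, then $H^1(E, \Ql)$ occurs in the class of a graphic Milnor fiber.
\end{corollary}

Theorem \ref{newforms} comes from the genus one case of a statement about hyperelliptic curves. Let $g, N \in \Z_{>0}$, let $M_{0,2g+2}$ be the $\Q$-variety of distinct points $z_1, \dots, z_{2g-1}$ in $\bA^1 \setminus \{0,1\}$, and consider over it the family of smooth projective curves
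\[
	y^2 = x(x-1)(x-z_1) \cdots (x - z_{2g-1}).
\]
Let $\bV$ be the lisse sheaf formed by their first cohomology groups, and let $H_g[N] \to M_{0,2g+2}$ be the finite \'etale cover parametrizing bases for the $N$-torsion of their Jacobians.

\begin{theorem}
\label{hyperelliptic}
For all $g, N \in \Z_{>0}$ and $a, i \in \Z_{\geq 0}$, every irreducible constituent of $H^i_c(H_g[N], \bV^{\otimes a})$ occurs in the class of a graphic Milnor fiber.
\end{theorem}

For $N \geq 3$, let $A_2(N)$ be the Siegel modular threefold over $\Q$ that parametrizes principally polarized abelian surfaces with a basis for the $N$-torsion that is symplectic up to a unit.

\begin{theorem}
\label{siegel}
Let $\cW$ be the lisse sheaf on $A_2(N)$ attached to an algebraic representation of $\mathrm{GSp}_4$. Then every irreducible constituent of each $H^i_c(A_2(N), \cW)$ occurs in the class of a graphic Milnor fiber.
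\end{theorem}

Our last result allows arrangements with moduli.

\begin{theorem}
\label{curves}
Let $D \to C \to \bP^1_k$ be finite morphisms of smooth projective geometrically connected curves, where $C \to \bP^1_k$ has degree two and $D \to C$ is an abelian cover, possibly ramified. After replacing $k$ by a finite extension, every irreducible constituent of $H^1(D, \Ql)$ occurs in $[F_\cA]$ for some arrangement $\cA$ over $k$.
\end{theorem}

Dimca studied when the Milnor fiber of an arrangement has Tate cohomology or a polynomial point count \cite{Dimca}. Individual modular forms have been found in covers branched along hyperplanes, for instance in double octics \cite{Meyer}. For a few small levels, all weights can be reached through fiber powers of the Legendre family, and this underlies hypergeometric formulas for Hecke traces such as those in \cite{FOP}. The difficulty at a general level is that $H_g[N] \to M_{0,2g+2}$ is far from solvable, whereas a Milnor fiber is a cyclic cover of an arrangement complement. The analogous question for the hypersurfaces defined by Kirchhoff polynomials was studied by Belkale and Brosnan \cite{BB}, who proved a universality theorem, and by Brown and Schnetz \cite{BS}, who found modular forms in explicit examples.

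Our proofs combine two known ideas. The first is that conformal blocks in genus zero embed in the cohomology of cyclic covers of configuration spaces. This is a theorem of Belkale \cite{Belkale}, building on work of Schechtman and Varchenko \cite{SV} and of Ramadas \cite{Ramadas}. The second is that conformal blocks of orthogonal Lie algebras at level two are governed by finite dihedral and symplectic groups; see Naidu and Rowell \cite{NR}, Rowell and Wenzl \cite{RW}, and the earlier work of Goldschmidt and Jones \cite{GJ}. In genus one, a precursor is the proposal of Mukhi, Panda, and Sen \cite{MPS} to write characters of rational conformal field theories as contour integrals. We use these ideas to find every dihedral cover of a punctured line inside a hypergeometric local system. We then pass from the fiber of $M_{0,s} \to M_{0,s-1}$ to its base by means of conjugation, a device familiar from work of Asada \cite{Asada}. This step also gives the descent to $\Q$.

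\begin{remark}
These results fall short of universality: we do not know whether the cohomology of every variety occurs in Milnor fibers of arrangements. They also leave untouched the question of whether the first Betti number of $F_\cA$ depends only on the matroid. See \cite{XYZ} for recent progress on that question.
\end{remark}

\section{Preliminaries}

Here we fix notation for Kummer sheaves and moduli of pointed rational curves, and we state the results on conformal blocks and fusion categories that will be used.

\subsection{Configuration varieties and Kummer sheaves}
\label{settings}

We will work in two settings at once.
\begin{enumerate}[(I)]
\item The field $k$ is $\Q$, the ring $R$ is $\Z$, and $P = \{0,1\}$.
\item The ring $R$ is $k$, and $P$ is a finite subset of $k$ containing $0$ and $1$.
\end{enumerate}
A \emph{configuration variety} is an $R$-scheme isomorphic to the complement in some $\bA^a_R$ of some of the hyperplanes $t_i = t_j$ and $t_i = p$, where $i \neq j$ and $p \in P$. We write $U_a$ for the complement of all of these hyperplanes. Products of configuration varieties are configuration varieties. Sorting points by the hyperplanes that contain them stratifies a configuration variety of relative dimension $a$ by copies of the $U_b$ with $b \leq a$. A configuration variety has trivial Picard group, and each of its units is an element of $R^\times$ times a Laurent monomial in the equations of the removed hyperplanes.

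Let $U$ be an $R$-scheme, let $u = (u_1, \dots, u_c)$ be a tuple of units on $U$, and let $m \in \Z_{>0}$. We write $\cK(u; m)$ for the direct image of $\Ql$ along the finite \'etale cover of $U_k$ given by $y_1^m = u_1, \dots, y_c^m = u_c$. A \emph{Kummer sheaf} is a direct summand of a finite direct sum of such sheaves. Kummer sheaves have finite arithmetic monodromy, and they are stable under pullbacks along $R$-morphisms, tensor products, and passage to lisse subsheaves.

\begin{definition}
A Galois representation is \emph{hypergeometric} if each of its irreducible constituents is a Tate twist of a constituent of some $H^i_c(U_k, \cK)$, where $U$ is a configuration variety and $\cK$ is a Kummer sheaf.
\end{definition}

Hypergeometric representations are stable under subquotients, extensions, and Tate twists. By the K\"unneth formula, they are also stable under tensor products.

\subsection{Pointed rational curves}
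\label{moduli}

We use the moduli schemes $M_{0,s} \subset \overline{M}_{0,s}$ over $\Z$, for which we refer to \cite{Knudsen}. Fix $s \geq 3$. For each $r \geq 0$, let $\overline{M}_r$ be the preimage of $M_{0,s}$ in $\overline{M}_{0,s+r}$ under the map that forgets the last $r$ points, and write
\[
	M_{0,s+r} \xrightarrow{\ j\ } \overline{M}_r \xrightarrow{\ p_r\ } M_{0,s}.
\]
The morphism $p_r$ is smooth and projective, and the complement of $M_{0,s+r}$ is a relative simple normal crossing divisor. Each stratum has the form
\[
	M_{0,s+b} \times M_{0,b_1} \times \dots \times M_{0,b_c}
\]
and maps to $M_{0,s}$ through the forgetful map of its first factor.

\subsection{Conformal blocks}
\label{blocks}

Let $\mathfrak{g}$ be a simple complex Lie algebra with dual Coxeter number $h^\vee$, let $c \in \Z_{>0}$, and set $\kappa = c + h^\vee$. We normalize the invariant form so that long roots have square length $2$. The integrable highest weight modules of level $c$ generate a modular tensor category $\cC(\mathfrak{g}, c)$; see \cite[Chapter 7]{BK} and \cite{Huang}. Its simple objects $L_\lambda$ are indexed by the dominant weights of level at most $c$. They have positive dimensions, and the twist of $L_\lambda$ is $\exp(2\pi i h_\lambda)$, where $2\kappa h_\lambda$ is the Casimir eigenvalue of $\lambda$.

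The action of the pure braid group on $\Hom(\one, L_{\lambda_0} \otimes \dots \otimes L_{\lambda_n})$ is the monodromy of the Knizhnik-Zamolodchikov connection on conformal blocks over the space of distinct points $z = (z_0, \dots, z_n) \in \C^{n+1}$. Conventions in the literature differ by duality and by characters of finite order. Neither will affect our arguments.

The space of conformal blocks is zero unless $\lambda_0 + \dots + \lambda_n$ is a sum $\beta_1 + \dots + \beta_r$ of simple roots. In that case, set
\[
	\Phi = \prod_{i<j} (z_i - z_j)^{-(\lambda_i, \lambda_j)/\kappa} \prod_{a, i} (t_a - z_i)^{(\beta_a, \lambda_i)/\kappa} \prod_{a<b} (t_a - t_b)^{-(\beta_a, \beta_b)/\kappa}.
\]
Let $e$ be a common denominator for the exponents, and let $Y_z$ be the cover $y^e = \Phi^e$ of the space of distinct points $t_1, \dots, t_r \in \C \setminus \{z_0, \dots, z_n\}$. The following is the main result of \cite{Belkale}.

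\begin{theorem}[Belkale]
\label{belkale}
The space of conformal blocks at $z$ embeds in the space of holomorphic $r$-forms on a smooth compactification of $Y_z$. The resulting injection into $H^r(Y_z, \C)$ is flat for the Knizhnik-Zamolodchikov and Gauss-Manin connections.
\end{theorem}

We will apply this to $\cC(\mathfrak{so}_{2\nu}, 2)$ with $\nu \geq 4$ even. For $0 < i < \nu$, let $Y_i$ be the simple object attached to the $i$-th exterior power of the standard representation. Let $Y^+$ and $Y^-$ be attached to the two summands of the $\nu$-th exterior power, and let $Z$ be attached to the traceless symmetric square. Set $Y_0 = \one \oplus Z$ and $Y_\nu = Y^+ \oplus Y^-$, and extend the notation by $Y_{-i} = Y_{i + 2\nu} = Y_i$. These objects have the fusion rules of a dihedral group \cite[Section 3]{NR}. Explicitly, $Z$ and $Y^\pm$ have dimension $1$, each $Y_i$ has dimension $2$, and
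\begin{equation}
\label{fusion}
	Y_i \otimes Y_j \cong Y_{i+j} \oplus Y_{i-j}.
\end{equation}
The number $h_\lambda$ equals $1$ for $Z$, and for $0 < i \leq \nu$, it equals $i(2\nu - i)/4\nu$ for the simple summands of $Y_i$.

\subsection{Tannakian subcategories}
\label{crossed}

Let $\cC$ be a modular tensor category containing $\Rep(G)$ as a full braided subcategory, where $G$ is a finite group. By \cite{Muger} and \cite[Section 4.4]{DGNO}, the category $\cC$ is braided equivalent to the category of $G$-equivariant objects in a braided $G$-crossed fusion category $\cD = \bigoplus_{g \in G} \cD_g$, and every $\cD_g$ is nonzero. We recall the features of this description that we need.

An element $h \in G$ takes $\cD_g$ to $\cD_{hgh^{-1}}$. Morphisms in $\cC$ are the $G$-invariant morphisms in $\cD$, and every simple object of $\cD$ is a summand of the object underlying some simple object of $\cC$. A representation $W$ of $G$ has underlying object $W \otimes_\C \one$. If $A \in \cD_g$ is a graded piece of an equivariant object and $B$ is an equivariant object, then the braiding of $\cC$ is given on $A \otimes B$ by the crossed braiding $A \otimes B \to g(B) \otimes A$, followed by the equivariant structure $g(B) \to B$. The crossed braiding with $\one$ is the unit constraint. Consequently,
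\begin{equation}
\label{double}
	\text{the double braiding acts on $W \otimes A$ as $g \otimes \mathrm{id}_A$.}
\end{equation}

\section{Kummer sheaves and Milnor fibers}

We work in either setting of Section \ref{settings}. The goal of this section is the following proposition.

\begin{proposition}
\label{tomilnor}
Every irreducible hypergeometric representation occurs in $[F_\cA]$ for some arrangement $\cA$ over $k$. In setting \emph{(I)}, the Milnor fiber can be taken to be graphic.
\end{proposition}

We begin by describing Kummer sheaves along a boundary.

\begin{lemma}
\label{boundary}
Let $\overline{U}$ be a smooth $R$-scheme, let $j: U \to \overline{U}$ be the complement of a relative simple normal crossing divisor, and let $S$ be a stratum that is a configuration variety. If $\cK$ is a Kummer sheaf on $U_k$, then the restriction of $j_* \cK$ to $S_k$ is a Kummer sheaf.
\end{lemma}

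\begin{proof}
We may assume that $\cK = \cK(u;m)$. The restriction is lisse by Abhyankar's lemma, so it is determined by its stalk at the generic point $\eta$ of $S_k$.

Let $E_1, \dots, E_c$ be the boundary components containing $S$. Trivialize their conormal bundles on $S$, and choose local equations $\tau_1, \dots, \tau_c$ at $\eta$ that induce these trivializations. Each $u_i$ is a monomial in the $\tau_b$ times a function $u_i'$ that is invertible at $\eta$. The value of $u_i'$ at $\eta$ is the leading coefficient of $u_i$ along $S$, so it extends to a unit $\overline{u}_i$ on the $R$-scheme $S$.

Adjoin an $m$-th root of each $\tau_b$ to the local ring at $\eta$. This does not change the residue field, and $\cK$ pulls back to the unramified sheaf $\cK(u';m)$. Hence the stalk of $j_*\cK$ at $\eta$, which is the space of inertia invariants, embeds equivariantly in the stalk of $\cK(\overline{u}; m)$.
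\end{proof}

\begin{lemma}
\label{cyclic}
Let $V$ be an irreducible hypergeometric representation. Then $V$ occurs in $[Y]$ for some cover $Y$ of some $(U_a)_k$ given by one equation $y^m = u$, where $u$ is a unit on $U_a$.
\end{lemma}

\begin{proof}
By stratifying, we find $a$ and a Kummer sheaf $\cK$ such that a twist of $V$ is a constituent of $H^*_c((U_a)_k, \cK)$. Choose $a$ as small as possible.

Every character of $\mu_m^c$ is a monomial, so pulling back functions gives a surjection
\[
	\bigoplus_{e \in \{1, \dots, m\}^c} \cK(u_1^{e_1} \cdots u_c^{e_c}; m) \to \cK(u_1, \dots, u_c; m).
\]
It splits because the monodromy is finite. We may therefore assume that $\cK = \cK(u;m)$ for a single unit $u$. Let $Y$ be the corresponding cover.

Let $s = \#P + 1$, and let $j: U_a \to \overline{U}$ be the compactification given by the fiber of $p_a$ over the point $P \cup \{\infty\}$ of $M_{0,s}$. Its boundary strata are configuration varieties of relative dimension less than $a$. By Lemma \ref{boundary} and the choice of $a$, no twist of $V$ is a constituent of the cohomology of the boundary with coefficients in $j_*\cK$. Thus each twist of $V$ has the same multiplicity in $H^i_c(Y, \Ql)$ as in $H^i(\overline{U}_k, j_*\cK)$.

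The latter group is the cohomology of the normalization of $\overline{U}_k$ in $Y$. This normalization is projective and has quotient singularities, so the group is pure of weight $i$. A given twist of $V$ therefore appears in at most one degree, and it cannot cancel in the alternating sum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tomilnor}]
Let $V$ be an irreducible hypergeometric representation, and let $Y$ be as in Lemma \ref{cyclic}. After multiplying $u$ by an $m$-th power, we may assume that each removed hyperplane appears in $u$ with positive exponent. Let $e$ be a multiple of $m$ larger than the degree of $u$, and set
\[
	Q(v, h, x_1, \dots, x_a) = v^m h^e\, u(x_1/h, \dots, x_a/h).
\]
Then $Q$ is an element of $R^\times$ times a product of forms $v$, $h$, $x_i - x_j$, and $x_i - ph$ with $p \in P$. Absorbing the constant into one factor $h$ gives an arrangement $\cA$. In setting (I), the constant is $\pm 1$, so $\cA$ comes from an oriented graph with vertices $0, v, h, x_1, \dots, x_a$.

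The formulas $t_i = x_i/h$ and $y = v^{-1} h^{-e/m}$, together with the coordinate $h$, give an isomorphism $F_\cA \cong Y \times \bG_m$. The twists of $V$ are pairwise nonisomorphic, and their multiplicities in $[Y]$ are the coefficients of a nonzero Laurent polynomial in $\bL$. Passing to $[F_\cA]$ multiplies this polynomial by $\bL - 1$, so $V$ occurs in $[F_\cA]$.
\end{proof}

\section{Gauss-Manin sheaves}
\label{gaussmanin}

Let $s \geq 4$ and $m \in \Z_{>0}$. In setting (I), let $T = (M_{0,s})_\Q$. In setting (II), assume that $s = \#P + 2$, and let $T = \bA^1_k \setminus P$, regarded as a fiber of $M_{0,s} \to M_{0,s-1}$.

For each $r \geq 0$, fix a tuple $u$ that generates the group of units of the $\Z$-scheme $M_{0,s+r}$, and set $\cK_{r,m} = \cK(u;m)$. After base change to $T$, define
\[
	\cV_m = \bigoplus_{r=0}^{m}\ \bigoplus_{q=0}^{2r} R^q p_{r*} (j_* \cK_{r,m}).
\]
Because the boundary of $\overline{M}_r$ has relative normal crossings, this sheaf is lisse and its formation commutes with base change. Its summand for $r = 0$ is $\cK_{0,m}$.

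Let $\Pi$ be the \'etale fundamental group of the $k$-variety $T$. Let $\mathbf{G}$ be the Zariski closure of the image of $\Pi$ in the automorphism group of a stalk of $\cV_m$, and let $\Pi_m^\circ \subset \Pi$ be the preimage of the identity component $\mathbf{G}^\circ$. We call a lisse sheaf on $T$ \emph{$m$-admissible} if it comes from an algebraic representation of $\mathbf{G}$. Subquotients of $\cV_m$ are $m$-admissible, as are tensor products of $m$-admissible sheaves. Since $\Pi/\Pi_m^\circ = \mathbf{G}/\mathbf{G}^\circ$, every lisse sheaf on which $\Pi_m^\circ$ acts trivially is also $m$-admissible.

\begin{proposition}
\label{admissible}
If $\cF$ is $m$-admissible, then each $H^i_c(T, \cF)$ is hypergeometric.
\end{proposition}

\begin{proof}
Up to a shift, $j_*\cK_{r,m}$ is an intersection complex, since it is the direct image of $\Ql$ from a finite cover with quotient singularities. By the decomposition theorem \cite{BBD}, the complex $Rp_{r*}(j_*\cK_{r,m})$ splits over $\overline{k}$ as the sum of its shifted cohomology sheaves, and these are geometrically semisimple. Because $\cK_{r,m}$ is self-dual, Poincar\'e duality identifies the dual of $R^q p_{r*}(j_*\cK_{r,m})$ with $R^{2r-q} p_{r*}(j_*\cK_{r,m})(r)$.

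We first treat $\cF = \cV_m^{\otimes a}$. Let $X$ be the fiber product over $T$ of the base changes of $\overline{M}_{r_1}, \dots, \overline{M}_{r_a}$, and let $\cE$ be the tensor product of the pullbacks to $X$ of the sheaves $j_*\cK_{r_b,m}$. By Section \ref{moduli}, the fiber products of strata stratify $X$ by configuration varieties. By Lemma \ref{boundary}, the restriction of $\cE$ to each of them is a Kummer sheaf. Hence $H^*_c(X, \cE)$ is hypergeometric. The K\"unneth formula and the splitting above show that the Leray spectral sequence for $X \to T$ degenerates. That spectral sequence is Galois equivariant, so each
\[
	H^i_c\Big(T, \bigotimes_{b=1}^a R^{q_b} p_{r_b*}(j_*\cK_{r_b,m})\Big)
\]
is a subquotient of $H^*_c(X, \cE)$. This proves the proposition for $\cV_m^{\otimes a}$.

Every algebraic representation of $\mathbf{G}$ is a subquotient of a sum of tensor products of copies of its defining representation and its dual. By the duality above, a general $\cF$ therefore has the form $\cF_1/\cF_2$, where $\cF_2 \subset \cF_1 \subset \cW$ are lisse and $\cW$ is a finite sum of Tate twists of tensor powers of $\cV_m$. The sheaf $\cW$ is geometrically semisimple, so both inclusions split over $\overline{k}$. Thus $H^i_c(T, \cF_1)$ injects into $H^i_c(T, \cW)$ and surjects onto $H^i_c(T, \cF)$.
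\end{proof}

\section{Dihedral covers and conformal blocks}
\label{dihedral}

We keep the notation of Section \ref{gaussmanin}. Let $L$ be a complex fiber of $M_{0,s} \to M_{0,s-1}$, which in setting (II) we take to be $T(\C)$. Thus $L$ is a sphere with $s-1$ punctures. Choose one puncture $w$, and set
\[
	\pi = \pi_1(L), \qquad \overline{\pi} = \pi_1(L \cup \{w\}).
\]
Both groups are free. By the homotopy exact sequence, the profinite completion $\widehat{\pi}$ is a normal subgroup of $\Pi$. We identify each finite index subgroup of $\pi$ with its closure in $\widehat{\pi}$.

Fix a subgroup $\overline{\pi}' \subset \overline{\pi}$ of index two, and let $\pi'$ be its preimage in $\pi$. For $N \in \Z_{>0}$, let $K_N$ be the kernel of $\pi' \to H_1(\overline{\pi}', \Z/N)$. This section is devoted to the following statement.

\begin{proposition}
\label{key}
Let $N \in \Z_{>0}$. If $m$ is sufficiently divisible, then
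\begin{enumerate}[(a)]
\item the commutator of any element of $\Pi_m^\circ$ with any element of $\widehat{\pi}$ lies in $K_N$, and
\item the intersection $\Pi_m^\circ \cap \widehat{\pi}$ is contained in $K_N$.
\end{enumerate}
\end{proposition}

Let $\mathbf{H} \subset \mathbf{G}$ be the Zariski closure of the image of $\pi$, and let $\pi_m^\circ \subset \pi$ be the preimage of $\mathbf{H}^\circ$. The units of $M_{0,s}$ generate the units of $L$ modulo constants, so the kernel of the action of $\pi$ on $\cK_{0,m}$ is the kernel of $\pi \to H_1(\pi, \Z/m)$. The sheaf $\cK_{0,m}$ has finite monodromy, so $\mathbf{G}^\circ$ acts trivially on it. Therefore
\begin{equation}
\label{abelian}
	\text{$\Pi_m^\circ \cap \widehat{\pi}$ and its subgroup $\pi_m^\circ$ map to zero in $H_1(\pi, \Z/m)$.}
\end{equation}

\subsection{Finite monodromy in conformal blocks}

Choose a coordinate with $w = \infty$, so that $L = \C \setminus \{z_1, \dots, z_n\}$ with $n = s-2$. By moving a point $z_0$ in $L$, we regard $\pi$ as a subgroup of the pure braid group on $n+1$ strands. We also fix an isomorphism $\Ql \cong \C$.

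\begin{lemma}
\label{finiteblocks}
Let $X_0, \dots, X_n$ be objects of $\cC(\mathfrak{g}, c)$, and suppose that $\pi$ acts on $\Hom(\one, X_0 \otimes \dots \otimes X_n)$ through a finite group. If $m$ is sufficiently divisible, then $\pi_m^\circ$ acts trivially.
\end{lemma}

\begin{proof}
We may assume that the $X_i$ are simple and that the space is nonzero. By \eqref{abelian}, characters of finite order can be ignored, so we may replace the representation by the local system of conformal blocks in Theorem \ref{belkale}. With $r$ and $e$ as in that theorem, let $m \geq r$ be a multiple of $e$.

As $z_0$ varies in $L$, the $Y_z$ form a cover of the preimage of $L$ in $M_{0,s+r}$. This preimage is an arrangement complement, and its units are generated modulo constants by those of $M_{0,s+r}$. The direct image of $\C$ along the cover is a sum of rank one local systems of order dividing $e$, and each of these is therefore a summand of $\cK_{r,m}$.

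By Theorem \ref{belkale}, the conformal blocks lie in the lowest weight part $W_r H^r(Y_z, \C)$. Let $\overline{Y}_z$ be the normalization of the fiber of $p_r$ in $Y_z$. It is a compact rational homology manifold, so $H^r(\overline{Y}_z, \C)$ surjects onto $W_r H^r(Y_z, \C)$. It follows that the local system of conformal blocks on $L$ is a subquotient of a direct sum of copies of $\cV_m|_L$. It is thus an algebraic representation of $\mathbf{H}$. Its image is finite, so $\mathbf{H}^\circ$ acts trivially.
\end{proof}

\begin{lemma}
\label{central}
Suppose that $\cC = \cC(\mathfrak{g}, c)$ contains $\Rep(G)$ as a full braided subcategory. If $m$ is sufficiently divisible, then for every homomorphism $\rho: \overline{\pi} \to G$, the image of $\pi_m^\circ$ is central in $\rho(\overline{\pi})$.
\end{lemma}

\begin{proof}
We use the category $\cD$ of Section \ref{crossed}. Let $W = \C[G]$ be the left regular representation, let $X$ be the sum of all simple objects of $\cC$, and write $X = \bigoplus_g X_g$ in $\cD$. For $\mathbf{g} = (g_1, \dots, g_n) \in G^n$, set
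\[
	E_\mathbf{g} = \Hom_\cD(\one, X_{g_1} \otimes \dots \otimes X_{g_n}).
\]
Then
\[
	\Hom_\cC(\one, W \otimes X^{\otimes n}) = \Big( \bigoplus_{\mathbf{g} \in G^n} W \otimes E_\mathbf{g} \Big)^G.
\]

The group $\pi$ has a free basis $\delta_1, \dots, \delta_n$, where $\delta_i$ encircles $z_1, \dots, z_i$ and acts by the double braiding of $W$ with the first $i$ copies of $X$. By \eqref{double}, it acts on $W \otimes E_\mathbf{g}$ as $(g_1 \cdots g_i) \otimes \mathrm{id}$. In particular, $\pi$ acts through a finite group, and Lemma \ref{finiteblocks} lets us assume that $\pi_m^\circ$ acts trivially on the space of invariants.

Given $\rho$, choose $\mathbf{g}$ so that $g_1 \cdots g_i = \rho(\delta_i)$ for all $i$. Since $\delta_n$ is a loop around $w$, we have $g_1 \cdots g_n = 1$. Each $X_g$ is nonzero, so $X_{g_1} \otimes \dots \otimes X_{g_{n-1}}$ has a simple summand. The dual of that summand has degree $g_n$, so it is a summand of $X_{g_n}$. Hence $E_\mathbf{g} \neq 0$.

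The stabilizer of $\mathbf{g}$ under simultaneous conjugation is the centralizer $G_\rho$ of $\rho(\overline{\pi})$. Thus the orbit of $\mathbf{g}$ contributes the summand
\[
	(W \otimes E_\mathbf{g})^{G_\rho} = \bigoplus_{G_\rho h \in G_\rho \backslash G} (\C[G_\rho h] \otimes E_\mathbf{g})^{G_\rho}
\]
to the invariants. Every term on the right is isomorphic to $E_\mathbf{g}$, and $\gamma \in \pi$ takes the term indexed by $G_\rho$ to the term indexed by $G_\rho\, \rho(\gamma)$. If $\gamma \in \pi_m^\circ$, these terms agree, so $\rho(\gamma) \in G_\rho$.
\end{proof}

\subsection{Dihedral groups at level two}

Let $D_N$ denote the dihedral group of order $2N$. The next lemma is a variant of observations in \cite{NR}.

\begin{lemma}
\label{tannakian}
If $N \geq 3$, then $\cC(\mathfrak{so}_{8N^2}, 2)$ contains $\Rep(D_N)$ as a full braided subcategory.
\end{lemma}

\begin{proof}
Let $\nu = 4N^2$, and let $\cE$ be the fusion subcategory generated by $Y = Y_{4N}$. By \eqref{fusion}, its simple objects are $\one$, $Z$, $Y^+$, $Y^-$, and the $Y_{4Nj}$ with $0 < j < N$, so its dimension is $4N$. For $i = 4Nj$, we have
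\[
	\frac{i(2\nu - i)}{4\nu} = j(2N - j) \in \Z.
\]
All twists in $\cE$ are therefore trivial, and the balancing axiom shows that $\cE$ is symmetric. Its simple objects have positive integer dimensions, so by Deligne's theorem \cite{DeligneTannakian}, it is equivalent to $\Rep(G)$ for a group $G$ of order $4N$.

The representation $Y$ of $G$ is faithful because it generates $\cE$. The representation $Z$ is a character of order two, and we let $A$ be its kernel. Since $Z \otimes Y \cong Y$, the restriction of $Y$ to $A$ is a sum of two characters $\chi$ and $\chi'$ that are exchanged by $G/A$. Since $Y \otimes Y$ contains $\one$, either $\chi\chi' = 1$ or $\chi^2 = \chi'^2 = 1$. The second case would give $\#A \leq 4$, while $\#A = 2N \geq 6$. So $A$ is cyclic, and each $\tau \in G \setminus A$ acts on it by inversion.

The element $\tau^2 \in A$ is both fixed and inverted by $\tau$, so it has order at most two. The quotient of $G$ by the subgroup of order two in $A$ is thus isomorphic to $D_N$, and $\Rep(D_N) \subset \Rep(G)$.
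\end{proof}

\subsection{Proof of Proposition \ref{key}}

We call a homomorphism $\rho: \overline{\pi} \to D_{4N}$ \emph{adapted} if the preimage of the subgroup of rotations is $\overline{\pi}'$. Adapted homomorphisms are trivial on $K_{4N}$.

\begin{lemma}
\label{wreath}
Suppose that $\gamma \in \widehat{\pi}$ maps to zero in $H_1(\pi, \Z/4N)$ and that $\rho(\gamma)$ is central in $\rho(\overline{\pi})$ for every adapted $\rho: \overline{\pi} \to D_{4N}$. Then $\gamma \in K_N$.
\end{lemma}

\begin{proof}
The statement involves only finitely many finite quotients of $\pi$, so we may assume that $\gamma \in \pi$. The first hypothesis gives $\gamma \in \pi'$. Because $\overline{\pi}'$ is free, it suffices to show that $N$ divides $\alpha(\gamma)$ for every homomorphism $\alpha: \overline{\pi}' \to \Z$.

Let $\alpha'$ be the conjugate of $\alpha$ by an element of $\overline{\pi} \setminus \overline{\pi}'$. Inducing $\alpha$ gives a homomorphism $\overline{\pi} \to \Z^2 \rtimes \Z/2$ that restricts to $(\alpha, \alpha')$ on $\overline{\pi}'$, where $\Z/2$ exchanges the coordinates. The sum of the coordinates gives a homomorphism $\overline{\pi} \to \Z$, so
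\[
	\alpha(\gamma) + \alpha'(\gamma) \equiv 0 \pmod{4N}.
\]
The difference of the coordinates gives an adapted homomorphism to $D_{4N}$. A rotation that commutes with a reflection has order at most two, so
\[
	\alpha(\gamma) - \alpha'(\gamma) \equiv 0 \pmod{2N}.
\]
Adding the two congruences proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Combining \eqref{abelian} with Lemmas \ref{central}, \ref{tannakian}, and \ref{wreath}, we get that $\pi_m^\circ \subset K_N$ for all sufficiently divisible $m$.

Because $\widehat{\pi}$ is normal in $\Pi$, the group $\mathbf{H}$ is normal in $\mathbf{G}$. For a fixed $h \in \mathbf{H}$, the map $g \mapsto ghg^{-1}h^{-1}$ takes $\mathbf{G}^\circ$ to a connected subset of $\mathbf{H}$ containing the identity, and hence into $\mathbf{H}^\circ$. So commutators of $\Pi_m^\circ$ with $\widehat{\pi}$ lie in $\pi_m^\circ$. This proves (a).

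For (b), take $m$ divisible by $4N$ and such that (a) holds with $4N$ in place of $N$. Let $\gamma \in \Pi_m^\circ \cap \widehat{\pi}$. Its commutators with $\widehat{\pi}$ lie in $K_{4N}$, so $\rho(\gamma)$ is central in $\rho(\overline{\pi})$ for every adapted $\rho$. By \eqref{abelian} and Lemma \ref{wreath}, we have $\gamma \in K_N$.
\end{proof}

\section{Modular forms and hyperplane arrangements}

We now prove the theorems of the introduction. By Proposition \ref{tomilnor}, it is enough in each case to show that the representation in question is hypergeometric. Until Proposition \ref{curvesprop}, we work in setting (I).

We start with Theorem \ref{hyperelliptic}.

\begin{proposition}
\label{hyperellipticprop}
Each $H^i_c(H_g[N], \bV^{\otimes a})$ is hypergeometric.
\end{proposition}

\begin{proof}
Let $\cE$ be the direct image of $\Ql$ along $H_g[N] \to M_{0,2g+2}$, and set $\cF = \cE \otimes \bV^{\otimes a}$. We must show that $H^i_c(M_{0,2g+2}, \cF)$ is hypergeometric.

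Let $s = 2g+4$, and let $q: T \to M_{0,2g+2}$ forget the last two points, which we call $w$ and $x$. Write $\Delta(t) = t(t-1)\prod_i (t - z_i)$. We claim that $q^*\cF$ is $m$-admissible for sufficiently divisible $m$.

The function $\Delta(t)$ is a unit on the $\Z$-scheme $M_{0,s+1}$, where $t$ is the additional point. So if $m$ is even, then $\cK(\Delta(t); 2)$ is a summand of $\cK_{1,m}$. Hence
\[
	q^*\bV = R^1 p_{1*}\big(j_* \cK(\Delta(t); 2)\big)
\]
is a summand of $\cV_m$.

Next, let $T' \to T$ be the double cover $y^2 = \Delta(x)$, and let $\Pi' \subset \Pi$ be its fundamental group. Since $\cK(\Delta(x);2)$ is a summand of $\cK_{0,m}$, we have $\Pi_m^\circ \subset \Pi'$. Forgetting $x$ makes $T'$ a family of punctured hyperelliptic curves over $M_{0,s-1}$. Let $C$ be the smooth compactification of a complex fiber. We apply Section \ref{dihedral} to the corresponding punctured line $L$, the puncture $w$, and the subgroup $\overline{\pi}'$ defined by $C \to \bP^1$, which is unramified at $w$.

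The group $H_1(C, \Z/N)$, which is the $N$-torsion of the Jacobian, is a quotient of $\pi'/K_N$. The monodromy action of $\Pi'$ on it is induced by conjugation on the closure of $\pi'$. By Proposition \ref{key}(a), the subgroup $\Pi_m^\circ$ acts trivially when $m$ is sufficiently divisible. Then $\Pi_m^\circ$ acts trivially on $q^*\cE$, and the claim follows.

By Proposition \ref{admissible}, the representation $H^*_c(T, q^*\cF)$ is hypergeometric. If $q_1$ is a map forgetting one point, then the first cohomology of each fiber has a basis given by Kummer classes of global units. So $Rq_{1*}\Ql$ is a sum of $\Ql$ and copies of $\Ql(-1)[-1]$, and by duality, $\Ql(-1)[-2]$ is a summand of $Rq_{1!}\Ql$. Applying this twice, along with the projection formula, shows that $H^i_c(M_{0,2g+2}, \cF)(-2)$ is a summand of $H^{i+4}_c(T, q^*\cF)$.
\end{proof}

For $N \geq 3$, let $Y(N)$ be the moduli scheme over $\Q$ of elliptic curves with a basis for the $N$-torsion. On $Y(N)$ and on $A_2(N)$, we again write $\bV$ for the first cohomology of the universal family. We will use that if $X' \to X$ is a finite surjective morphism between smooth varieties of the same pure dimension, then the trace map makes $H^i_c(X, \cW)$ a summand of $H^i_c(X', \cW)$ for every lisse sheaf $\cW$ on $X$.

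\begin{lemma}
\label{modularcurve}
Each $H^i_c(Y(N), \bV^{\otimes a})$ is hypergeometric.
\end{lemma}

\begin{proof}
The Legendre family gives a morphism $H_1[N] \to Y(N)$ under which $\bV$ pulls back to $\bV$. It is finite because both curves are finite over the $j$-line, and it is surjective because every elliptic curve over $\overline{\Q}$ has a Legendre form. The lemma now follows from Proposition \ref{hyperellipticprop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{newforms}]
Let $a + 2$ be the weight of $f$, and let $N \geq 3$ be a multiple of its level. The representation attached to $f$ is irreducible \cite{Ribet}. By Deligne's construction \cite{DeligneModular}, a Tate twist of it is a subquotient of $H^1_c(Y(N), \mathrm{Sym}^a \bV)$. Since $\mathrm{Sym}^a \bV$ is a summand of $\bV^{\otimes a}$, we conclude by Lemma \ref{modularcurve} and Proposition \ref{tomilnor}.
\end{proof}

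\begin{proof}[Proof of Theorem \ref{siegel}]
The sheaf $\cW$ is a summand of a sum of Tate twists of tensor powers of $\bV$, so it suffices to treat $\cW = \bV^{\otimes a}$. Let $J \subset A_2(N)$ be the open locus of Jacobians of smooth curves, and let $S$ be its complement, which parametrizes products of elliptic curves. The divisor $S$ is smooth, because distinct translates of the diagonal in the Siegel upper half space are disjoint. By the long exact sequence for compact supports, we may treat $J$ and $S$ separately.

The bases that are symplectic up to a unit form an open and closed subscheme of $H_2[N]$, and this subscheme maps to $J$. The map is finite and surjective, because $M_{0,6}$ is finite and surjective over the coarse moduli space of genus two curves, which the Torelli map identifies with the coarse moduli space of their Jacobians. So $H^*_c(J, \cW)$ is hypergeometric by Proposition \ref{hyperellipticprop}.

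Similarly, taking products of elliptic curves and changing the basis gives a finite surjective morphism to $S$ from an open and closed subscheme of
\[
	Y(N) \times Y(N) \times \GL_4(\Z/N).
\]
The sheaf $\cW$ pulls back to a sum of sheaves $\bV^{\otimes b} \boxtimes \bV^{\otimes (a-b)}$. By the K\"unneth formula and Lemma \ref{modularcurve}, the representation $H^*_c(S, \cW)$ is hypergeometric.
\end{proof}

Finally, we prove Theorem \ref{curves}.

\begin{proposition}
\label{curvesprop}
Let $D \to C \to \bP^1_k$ be as in Theorem \ref{curves}. After a finite extension of $k$, there is a set $P$ for which $H^1(D, \Ql)$ is hypergeometric in setting \emph{(II)}.
\end{proposition}

\begin{proof}
After extending $k$, we can choose $P$ so that $P \cup \{\infty\}$ contains all branch points of $D \to \bP^1_k$ and at least one further point $w$. Let $\overline{\pi}'$ be the subgroup defined by $C$, and let $N$ be the degree of $D \to C$. Then the cover of $L$ defined by $K_N$ dominates $D_\C$.

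Choose $m$ as in Proposition \ref{key}, and let $T^\circ \to T$ be the finite \'etale cover defined by $\Pi_m^\circ$. The direct image of $\Ql$ along this cover is $m$-admissible, so $H^1_c(T^\circ, \Ql)$ is hypergeometric by Proposition \ref{admissible}. This remains true after any finite extension of $k$.

By Proposition \ref{key}(b), a geometric component of $T^\circ$ dominates $D_{\overline{k}}$. Extend $k$ so that this component and its map to $D$ are defined over $k$. Then $H^1(D, \Ql)$ injects into the first cohomology of the smooth compactification of that component, which is a quotient of $H^1_c(T^\circ, \Ql)$.
\end{proof}

\end{document}
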